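\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\GC}{\mathcal{C}_1}
\newcommand{\tGC}{\tilde{\mathcal{C}}_1}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Geom}{Geom}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{Anatomy of the giant component by direct counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding, Lubetzky and Peres showed that for fixed $\lambda>1$ the giant
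component of $\cG(n,\lambda/n)$ is contiguous to a model built from a random
kernel, geometric paths and Poisson Galton--Watson trees. Their proof rests on
Poisson cloning and on the Pittel--Wormald local limit theorem. We give a short
proof that uses neither. For each connected graph we compare the probability
that the model produces it with the expected number of components of the random
graph isomorphic to it. The paths and trees cancel, and what remains is a
binomial probability divided by a Poisson probability. The theorem then follows
from the concentration of a single parameter, the excess of the giant.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s and R\'enyi~\cite{ER} discovered that when $p=\lambda/n$ with
$\lambda>1$ fixed, the random graph $\cG(n,p)$ has, with high probability
(w.h.p.), a unique component $\GC$ of linear size. This \emph{giant component}
has three layers: a kernel of minimum degree at least $3$, the paths that
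subdivide the kernel to form the 2-core, and the trees that hang from the
2-core. {\L}uczak~\cite{Luczak} studied the kernel as a random graph with
given degrees, and Pittel and Wormald~\cite{PW} obtained the joint limit law
of the sizes of the giant and its 2-core.

Ding, Kim, Lubetzky and Peres~\cite{DKLP} showed that just above the critical
window the three layers may be generated one after another from independent
random variables. Ding, Lubetzky and Peres~\cite{DLP} then treated fixed
$\lambda>1$, and their theorem has become a standard way to study the giant
(see, e.g.,~\cite{KZ,VZ}). The purpose of this note is to give it an
elementary proof.

\begin{maintheorem}[{\cite[Theorem~1]{DLP}}]\label{thm-main}
Fix $\lambda>1$, and define $\mu\in(0,1)$ by
$\mu\e^{-\mu}=\lambda\e^{-\lambda}$. Let $\GC$ be the largest component of
$\cG(n,\lambda/n)$, and generate $\tGC$ in three steps.
\begin{enumerate}[1.]
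\item Draw $\Lambda\sim\mathcal{N}(\lambda-\mu,1/n)$ and then i.i.d.\
variables $D_1,\dots,D_n\sim\Po(\Lambda)$, conditioned on
$\sum_u D_u\one_{D_u\geq3}$ being even. Let $\K$ be a uniformly random
multigraph that has $\#\{u:D_u=j\}$ vertices of degree $j$ for each $j\geq3$,
and no other vertices.
\item Subdivide the edges of $\K$ into paths with independent $\Geom(1-\mu)$
lengths.
\item At every vertex of the resulting graph, root an independent
Galton--Watson tree with offspring law $\Po(\mu)$.
\end{enumerate}
Then for any sets of graphs $\cA=\cA_n$, if $\P(\tGC\in\cA)\to0$ then
$\P(\GC\in\cA)\to0$.
\end{maintheorem}

Here graphs are considered up to isomorphism, and $\Geom(1-\mu)$ gives mass
$(1-\mu)\mu^{\ell-1}$ to each $\ell\geq1$. Any convention may be used on the
exponentially unlikely event $\Lambda\leq0$. The uniform choice in Step~1 can
be read as a uniform matching of half-edges (the configuration model, as in the
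arguments of~\cite{DLP}) or as the uniform law on vertex-labeled multigraphs.
We prove the theorem under both readings.

\subsection{Main techniques and comparison with~\cite{DLP}}
The proof in~\cite{DLP}, the only one we know of, is a chain of reductions. It
passes from $\cG(n,p)$ to Kim's Poisson cloning model~\cite{Kim}, analyzes the
stopping time of an algorithm that finds the 2-core, passes from the 2-core to
the subdivided kernel, and finally attaches the trees. It relies on the
trivariate central and local limit theorems of~\cite{PW}.

We treat all three layers at once. Let $H$ be a connected graph with $v$
vertices and $v+k$ edges, where $k\geq1$. A first moment bound on
$\P(\GC\cong H)$, and the exact probability of $H$ in the model, both contain
the factor
\[
W(H)=\frac{p^{k}(\mu\e^{-\mu})^{v}}{\aut(H)}\,,
\]
where $\aut(H)$ is the number of automorphisms of $H$. After this factor is
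cancelled, the ratio depends only on $k$ and on the number $N$ of kernel
vertices; see~\eqref{eq-ratio}. When $k$ is typical, the ratio decays
exponentially as $N$ leaves its own typical range. So nothing needs to be known
in advance about the size of the kernel or of the 2-core. It suffices to locate
the excess $k$ of the giant to within $O(\sqrt n)$, which is done by counting
tree components. The only result on random graphs that we quote is the
classical Theorem~\ref{thm-ER} below.

The ingredients have a long history. Counting connected graphs through their
kernels goes back to Wright~\cite{Wright} and is central to~\cite{JKLP};
Pittel and Wormald~\cite{PW} use a configuration model for the kernel. The
binomial factor in~\eqref{eq-ratio} has a generating function counterpart in
the work of de~Panafieu~\cite[Lemma~4]{dP}, where cores of a given excess are
summed as a negative binomial series. Close in spirit is the work of
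Coja-Oghlan, Cooley, Kang and Skubch~\cite{CCKS}, who analyze the cores of
minimum degree $3$ and higher by counting the outputs of a generative model.
What we add is the observation that, for Theorem~\ref{thm-main}, a one-sided
comparison of single graphs is enough, with no asymptotic enumeration and no
estimate of the probability that the model is simple or connected.

\section{Preliminaries}\label{sec-prelim}

Throughout, $p=\lambda/n$ and $G\sim\cG(n,p)$. The letters $C,c$ denote
positive constants that depend only on $\lambda$, unless a subscript shows
otherwise, and $n$ is large in terms of all fixed parameters.

\subsection{Cores, kernels and excess}
The \emph{excess} of a graph $H$ is $\ex(H)=|E(H)|-|V(H)|$. Suppose that $H$ is
connected and has excess $k\geq1$. Repeatedly deleting leaves yields its
\emph{2-core}, and then suppressing the vertices of degree $2$ yields its
\emph{kernel}, a multigraph of minimum degree at least $3$. Both operations
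preserve the excess. Hence, if the kernel has $N$ vertices and $m$ edges, then
$m=N+k$ and $2m\geq3N$, so that
\begin{equation}\label{eq-mk}
k\leq m\leq3k\,.
\end{equation}

\begin{theorem}[\cite{ER}; see {\cite[Theorem~5.12]{JLR}}]\label{thm-ER}
For fixed $\lambda>1$, w.h.p.\ every component of $\cG(n,\lambda/n)$ other than
$\GC$ contains at most one cycle.
\end{theorem}

\subsection{Configuration model}
Given degrees $d_1,\dots,d_N$ with sum $2m$, give vertex $i$ the half-edges
$(i,1),\dots,(i,d_i)$, choose one of the $(2m-1)!!$ perfect matchings of the
half-edges uniformly, and regard each matched pair as an edge. Every multigraph
with these degrees arises from at most $\prod_i d_i!$ matchings, and a simple
graph arises from exactly that many.

\subsection{Parameters}
Put $\Lambda_0=\lambda-\mu$, so that $\e^{-\Lambda_0}=\mu/\lambda$, and let
\[
q=\P(\Po(\Lambda_0)\geq3)
=\frac{\Lambda_0(1-\mu)-\mu\Lambda_0^2/2}{\lambda}\,.
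\]
The typical values of $N$, $m$ and $k$ will be
\begin{equation}\label{eq-param}
\bar N=qn\,,\qquad
\bar m=\frac{\Lambda_0^2(1-\mu)}{2\lambda}\,n\,,\qquad
\bar k=\bar m-\bar N=\frac{\Lambda_0(\lambda+\mu-2)}{2\lambda}\,n\,.
\end{equation}
For $D\sim\Po(\Lambda_0)$ we have $2\bar m=n\,\E[D\one_{D\geq3}]\geq3\bar N$.
Thus all three are positive constant multiples of $n$.

\subsection{Binomial and Poisson estimates}
By Stirling's formula, for every fixed $M$,
\begin{align}
\P(\Po(\bar k)=j)&\geq c_M/\sqrt n
 &&\text{if }|j-\bar k|\leq M\sqrt n\,,\label{eq-po-lower}\\
\P(\Bin(n,q)=j)&\geq c_M/\sqrt n
 &&\text{if }|j-\bar N|\leq M\sqrt n\,.\label{eq-bin-lower}
\end{align}
We also need a standard upper bound: for fixed $y\in(0,1)$, all $m\geq1$ and
all $j$,
\begin{equation}\label{eq-bin-upper}
\P(\Bin(m,y)=j)\leq\frac{C_y}{\sqrt m}\,\e^{-|j-ym|/\sqrt m}\,.
\end{equation}
To see this, let $S\sim\Bin(m,y)$, take $t=\pm1/\sqrt m$ with the sign of
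$j-ym$, and put $y'=y\e^t/(1-y+y\e^t)$. Then
\[
\P(S=j)=\e^{-t(j-ym)}\cdot\E\,\e^{t(S-ym)}\cdot\P(\Bin(m,y')=j)\,.
\]
The middle factor is at most $\e^{mt^2/8}=\e^{1/8}$ by Hoeffding's lemma. The
last is $O(1/\sqrt m)$ by Stirling's formula, since $y'$ is bounded away from
$0$ and $1$.

\section{The excess of the giant component}\label{sec-excess}

The next lemma is a weak form of known limit theorems (see~\cite{PW}). It has a
short direct proof.

\begin{lemma}\label{lem-excess}
For every fixed $M>0$,
\[
\limsup_{n\to\infty}\P\big(|\ex(\GC)-\bar k|>M\sqrt n\big)\leq C/M^2\,.
\]
\end{lemma}

\begin{proof}
Let $T$ be the number of tree components of $G$, and let $Y=|E(G)|-n+T$. Since
a tree has excess $-1$, the variable $Y$ is the total excess of the components
that are not trees. By Theorem~\ref{thm-ER}, w.h.p.\ $Y=\max\{\ex(\GC),0\}$.
As $\bar k>M\sqrt n$, it suffices by Markov's inequality to prove that
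$\E(Y-\bar k)^2=O(n)$.

The Efron--Stein inequality (see~\cite[Theorem~3.1]{BLM}) shows that a function
of $r$ independent Bernoulli($p$) variables which changes by at most $1$ when
one variable is flipped has variance at most $rp(1-p)$. Adding an edge lowers
$T$ by $0$ or $1$, so it changes $Y$ by at most $1$. Hence
$\var Y\leq\lambda n/2$.

For the mean we follow~\cite{ER}. By Cayley's formula, the expected number of
tree components with $j\leq\sqrt n$ vertices is
\[
\binom nj j^{j-2}p^{j-1}(1-p)^{j(n-j)+\binom j2-j+1}
=\frac n\lambda\,\frac{j^{j-2}}{j!}(\mu\e^{-\mu})^j\big(1+O(j^2/n)\big)\,.
\]
These terms decay exponentially in $j$ because $\mu\e^{-\mu}<1/\e$, and at most
$\sqrt n$ components have more than $\sqrt n$ vertices. The classical identity
$\sum_{j\geq1}\frac{j^{j-2}}{j!}(\mu\e^{-\mu})^j=\mu-\mu^2/2$, valid for
$0\leq\mu\leq1$, now gives
\[
\E Y=\frac{\lambda n}2-n+\frac n\lambda\Big(\mu-\frac{\mu^2}2\Big)+O(\sqrt n)
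=\bar k+O(\sqrt n)\,.\qedhere
\]
\end{proof}

\section{The probability of a single graph}\label{sec-single}

In this section we compare $\GC$ with the following version of $\tGC$, in which
$\Lambda=\Lambda_0$ and the number of kernel vertices is prescribed.

\begin{definition}[Model with $N$ kernel vertices]\label{def-pi}
Let $d_1,\dots,d_N$ be i.i.d.\ with the law of $\Po(\Lambda_0)$ conditioned to
be at least $3$. If their sum is odd, there is no output. Otherwise generate
$\K$ by the configuration model and apply Steps~2 and~3 of
Theorem~\ref{thm-main}. Write $\pi_N(H)$ for the probability that the output is
isomorphic to $H$, and $\pi_N(\cA)$ for the probability that it lies in $\cA$.
\end{definition}

\begin{theorem}\label{thm-compare}
Fix $M>0$. If $H$ is a connected simple graph with
$|\ex(H)-\bar k|\leq M\sqrt n$ whose kernel has $N$ vertices, then
\[
\P(\GC\cong H)\leq\frac{C_M}{\sqrt n}\,\e^{-c|N-\bar N|/\sqrt n}\,\pi_N(H)\,.
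\]
\end{theorem}

For the rest of the section, $H$ is a connected simple graph with $v$ vertices
and excess $k\geq1$, its kernel has $N$ vertices and $m=N+k$ edges, and
$W(H)=p^k(\mu\e^{-\mu})^v/\aut(H)$. We estimate each side in terms of $W(H)$.

\begin{lemma}\label{lem-gnp}
If $k\leq2\bar k$, then $\P(\GC\cong H)\leq C\e^{\bar k}\,W(H)$.
\end{lemma}

\begin{proof}
We may assume that $v\leq n$. A set of $v$ vertices meets
$s=\sum_{i=0}^{v-1}(n-1-i)$ pairs. Bounding the probability by the expected
number of components isomorphic to $H$, we get
\[
\P(\GC\cong H)\leq\frac{n(n-1)\cdots(n-v+1)}{\aut(H)}\,p^{v+k}(1-p)^{s-v-k}\,.
\]
Using $1-p\leq\e^{-p}$, $np=\lambda$ and $\lambda\e^{-\lambda}=\mu\e^{-\mu}$,
this is at most
\[
W(H)\,\e^{p(2v+k)}\exp\Big(\sum_{i=0}^{v-1}\psi(i/n)\Big)\,,
\qquad\text{where }\psi(t)=\lambda t+\log(1-t)\,.
\]
Here $p(2v+k)=O(1)$. The function $\psi$ is concave and vanishes at $0$ and at
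$\theta=\Lambda_0/\lambda$, because $1-\theta=\e^{-\Lambda_0}$. So it is
nonnegative on $[0,\theta]$ and nonpositive on $[\theta,1)$, and for every $v$
the sum is at most
\[
\sum_{0\leq i\leq\theta n}\psi(i/n)=n\int_0^\theta\psi(t)\,dt+O(1)\,.
\]
Finally,
\[
\int_0^\theta\psi(t)\,dt
=\frac{\lambda\theta^2}2-\theta-(1-\theta)\log(1-\theta)
=\theta\Big(\lambda-1-\frac{\lambda\theta}2\Big)=\frac{\bar k}n\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-model}
We have
\[
\pi_N(H)=W(H)\,\frac{N!}{\bar N^N}\,\frac{(2\bar m)^m}{(2m-1)!!}\,.
\]
\end{lemma}

\begin{proof}
An \emph{outcome} of the construction in Definition~\ref{def-pi} consists of
the degrees, the matching, the length of the path for each matched pair, and an
ordered rooted tree at each vertex of the subdivided multigraph.

Let $h$ be the number of vertices in the 2-core of $H$. For $z\in V(H)$, let
$\xi_z$ be the number of children of $z$, that is, of neighbors farther than
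$z$ from the 2-core. The $m$ paths have $h-N$ internal vertices in total, and
$\sum_z\xi_z=v-h$. Hence every outcome whose output is isomorphic to $H$ has
the same probability,
\[
\prod_{i=1}^N\frac{\e^{-\Lambda_0}\Lambda_0^{d_i}}{q\,d_i!}\cdot
\frac1{(2m-1)!!}\cdot(1-\mu)^m\mu^{h-N}\cdot
\prod_{z\in V(H)}\frac{\e^{-\mu}\mu^{\xi_z}}{\xi_z!}\,,
\]
where $d_1,\dots,d_N$ are the degrees in the kernel of $H$.

To count these outcomes, \emph{mark} $H$ as follows: number its kernel vertices
$1,\dots,N$, order the 2-core edges at each kernel vertex, and order the
children of every vertex. There are $N!\prod_id_i!\prod_z\xi_z!$ markings. A
marking specifies an outcome together with an isomorphism from $H$ onto its
output. Conversely, each such pair comes from exactly one marking, obtained by
pulling the numbering and the orders back along the isomorphism. So the number
of outcomes is $N!\prod_id_i!\prod_z\xi_z!/\aut(H)$. Multiplying, and using
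$\e^{-\Lambda_0}=\mu/\lambda$, we find that
\[
\pi_N(H)=\frac{(\mu\e^{-\mu})^v}{\aut(H)}\,\frac{N!}{(\lambda q)^N}\,
\frac{\big(\Lambda_0^2(1-\mu)\big)^m}{(2m-1)!!}\,.
\]
It remains to substitute $\lambda q=p\bar N$ and
$\Lambda_0^2(1-\mu)=2p\bar m$ from~\eqref{eq-param}, and $m-N=k$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm-compare}}}]
For large $n$ we have $\bar k/2\leq k\leq2\bar k$, so $cn\leq m\leq Cn$
by~\eqref{eq-mk}. Let $y=\bar N/\bar m$, a constant in $(0,1)$, and note that
$1-y=\bar k/\bar m$. Lemmas~\ref{lem-gnp} and~\ref{lem-model}, together with
the inequality $(2m-1)!!\leq2^mm!/\sqrt m$, give
\begin{equation}\label{eq-ratio}
\frac{\P(\GC\cong H)}{\pi_N(H)}
\leq\frac{C}{\sqrt m}\,\e^{\bar k}\,\frac{m!}{N!}\,\frac{\bar N^N}{\bar m^m}
=\frac C{\sqrt m}\cdot\frac{\P(\Bin(m,y)=N)}{\P(\Po(\bar k)=k)}\,.
\end{equation}
By~\eqref{eq-po-lower} and~\eqref{eq-bin-upper}, the right-hand side is at most
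$C_Mn^{-1/2}\e^{-|N-ym|/\sqrt m}$. Since $(1-y)\bar N=y\bar k$, we have
\[
|N-ym|=\big|(1-y)(N-\bar N)-y(k-\bar k)\big|
\geq(1-y)|N-\bar N|-M\sqrt n\,,
\]
and the theorem follows.
\end{proof}

\section{Contiguity of the giant component}\label{sec-main}

For $D=(D_1,\dots,D_n)$, let $f(D)$ be the probability that Steps~1--3, run
with these values, produce a graph in $\cA$; put $f(D)=0$ if
$\sum_uD_u\one_{D_u\geq3}$ is odd. Let $\E_x$ denote expectation when the $D_u$
are i.i.d.\ $\Po(x)$, with no conditioning. We first take $\K$ to be generated
by the configuration model.

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm-main}}}]
Assume that $\P(\tGC\in\cA)\to0$. We begin by replacing $\Lambda$ with
$\Lambda_0$. Let $x\in I=[\Lambda_0,\Lambda_0+1/\sqrt n]$, and let $R$ be the
density of $\Po(\Lambda_0)^{\otimes n}$ with respect to $\Po(x)^{\otimes n}$.
Summing the Poisson series gives
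$\E_xR^2=\e^{n(x-\Lambda_0)^2/x}\leq\e^{1/\Lambda_0}$. By Cauchy--Schwarz and
$0\leq f\leq1$,
\[
(\E_{\Lambda_0}f)^2=(\E_x[fR])^2\leq\e^{1/\Lambda_0}\,\E_xf\,.
\]
Since $f$ vanishes when the sum is odd, conditioning on an even sum can only
increase its expectation. As $\P(\Lambda\in I)>1/3$, it follows that
$\P(\tGC\in\cA)\geq\frac13\inf_{x\in I}\E_xf$, and therefore
\begin{equation}\label{eq-f}
\E_{\Lambda_0}f\to0\,.
\end{equation}

Conditioning on the number of $u$ with $D_u\geq3$ shows that
\[
\E_{\Lambda_0}f\geq\sum_{N\geq1}\P(\Bin(n,q)=N)\,\pi_N(\cA)\,.
\]
So by~\eqref{eq-bin-lower} and~\eqref{eq-f}, for every fixed $L$,
\begin{equation}\label{eq-window}
\frac1{\sqrt n}\sum_{|N-\bar N|\leq L\sqrt n}\pi_N(\cA)\to0\,.
\end{equation}
Now fix $M$ and sum Theorem~\ref{thm-compare} over the isomorphism classes
$H\in\cA$ to which it applies. This gives
\[
\P(\GC\in\cA)\leq\P\big(|\ex(\GC)-\bar k|>M\sqrt n\big)
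+\frac{C_M}{\sqrt n}\sum_{N\geq1}\e^{-c|N-\bar N|/\sqrt n}\,\pi_N(\cA)\,.
\]
The terms with $|N-\bar N|\leq L\sqrt n$ contribute $o(1)$
by~\eqref{eq-window}. In the others we use $\pi_N(\cA)\leq1$ and sum a
geometric series. With Lemma~\ref{lem-excess} we obtain
\[
\limsup_{n\to\infty}\P(\GC\in\cA)\leq C/M^2+C_M\,\e^{-cL}\,.
\]
Let $L\to\infty$, and then $M\to\infty$.
\end{proof}

The Gaussian law was used only to reach~\eqref{eq-f}. In particular, the
theorem also holds with $\Lambda$ replaced by the constant $\lambda-\mu$.

\subsection{Uniform multigraphs}
It remains to treat the second reading of Step~1, in which $\K$ is uniform
among vertex-labeled multigraphs. Up to relabeling, we may fix which vertex has
which degree. Sharp asymptotics for the number of such multigraphs are due to
Greenhill and McKay~\cite{GM}, but the following crude bound is enough.

\begin{lemma}\label{lem-multi}
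Let $d_1,\dots,d_N$ have sum $2m$, put $a_i=3d_i^2/m$ and $A=\sum_ia_i$, and
suppose that $\max_ia_i\leq1/2$. Then the probability of any multigraph in the
configuration model is at most $\e^{2A+A^2}$ times its probability under the
uniform law on multigraphs with these degrees.
\end{lemma}

\begin{proof}
Let $Z=(2m-1)!!/\prod_id_i!$. Every multigraph has probability at most $1/Z$ in
the configuration model, so it suffices to show that there are at most
$\e^{2A+A^2}Z$ multigraphs. Split a multigraph into a part $B$, made of all its
loops and all its edges of multiplicity at least $2$, and a simple remainder.
If $B$ has $r$ edges and degrees $b_i$, the number of possible remainders is at
most
\[
\frac{(2m-2r-1)!!}{\prod_i(d_i-b_i)!}
\leq Z\Big(\frac3m\Big)^r\prod_id_i^{b_i}
=Z\prod_{ij\in E(B)}\sqrt{a_ia_j}\,,
\]
where we used $(2m-1)!!/(2m-2r-1)!!\geq m!/(m-r)!\geq(m/3)^r$. Summing over
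$B$, the number of multigraphs is at most
\[
Z\prod_i\Big(\sum_{\ell\geq0}a_i^\ell\Big)
\prod_{i<j}\Big(1+\sum_{\ell\geq2}(a_ia_j)^{\ell/2}\Big)
\leq Z\prod_i(1+2a_i)\prod_{i<j}(1+2a_ia_j)\leq Z\e^{2A+A^2}\,.\qedhere
\]
\end{proof}

Let $f^*$ be the analogue of $f$ for the uniform law, and suppose that
$\P(\tGC\in\cA)\to0$ under this reading. The argument for~\eqref{eq-f} applies
unchanged and gives $\E_{\Lambda_0}f^*\to0$. For i.i.d.\ $\Po(\Lambda_0)$
variables, w.h.p.\ $\sum_uD_u\one_{D_u\geq3}\geq\bar m$, $\sum_uD_u^2\leq Cn$
and $\max_uD_u\leq\log n$. On this event Lemma~\ref{lem-multi} gives
$f\leq Cf^*$. Hence $\E_{\Lambda_0}f\leq C\,\E_{\Lambda_0}f^*+o(1)\to0$. This
is~\eqref{eq-f}, from which $\P(\GC\in\cA)\to0$ was deduced above.

\end{document}
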